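\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Generic well-posedness of 2D Euler without compactness]{Generic well-posedness of the 2D Euler equations\\ in $L^2$, without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galeati proved that, for a residual set of divergence free data in $L^2(\R^2)$ or $L^2(\T^2)$, the Euler equations have a global energy conserving weak solution, which is unique among admissible measure-valued solutions and is the strong inviscid limit of Navier--Stokes solutions, with no anomalous dissipation. This note gives a short proof of the full statement. All its parts follow from one Gr\"onwall estimate, which compares a smooth solution with any field that nearly solves the equations and does not gain energy. No compactness argument, weak-strong uniqueness theorem or growth bound for smooth solutions is invoked.

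\medskip
\noindent\textbf{MSC Classification (2020):} 35Q31, 35A02, 35D30.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D$ be $\R^2$ or $\T^2$. We study the Cauchy problem for the incompressible Euler equations
\begin{equation}\label{eq:euler}
  \partial_t u+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0,\qquad u|_{t=0}=u_0,
\end{equation}
together with their viscous counterpart, the Navier--Stokes equations
\begin{equation}\label{eq:NS}
  \partial_t u+(u\cdot\nabla)u+\nabla p=\nu\Delta u,\qquad \nabla\cdot u=0,\qquad u|_{t=0}=u_0.
\end{equation}
The data lie in the space $L^2_\sigma$ of divergence free fields in $L^2(D;\R^2)$, taken with zero mean if $D=\T^2$.

Smooth data give rise to global smooth solutions of \eqref{eq:euler}, as has been known since Wolibner~\cite{Wol33}. At the level of finite energy, on the other hand, uniqueness fails for a dense set of data, even among solutions obeying the energy inequality~\cite{SW12}. Galeati~\cite[Thm.~1.1]{Gal26} showed that such data are exceptional in the sense of Baire. Our purpose is to give a simpler proof of his theorem, which we now state. A set is \emph{residual} if it contains a countable intersection of dense open sets, and $u_t$ stands for $u(t,\cdot)$.

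\begin{theorem}[Galeati]\label{thm:main}
Let $D=\R^2$ or $\T^2$. There is a residual set $\cG\subset L^2_\sigma$ such that the following hold for every $u_0\in\cG$.
\begin{itemize}
\item[a)] Problem \eqref{eq:euler} has a weak solution $u\in C([0,\infty);L^2_\sigma)$ with $\|u_t\|_{L^2}=\|u_0\|_{L^2}$ for all $t\geq0$.
\item[b)] For every $\tau\in(0,\infty)$, the only admissible measure-valued solution on $[0,\tau]$ with datum $u_0$ is the one induced by $u$.
\item[c)] Let $u^n_0\to u_0$ in $L^2_\sigma$ and $\nu_n\to0^+$, and let $u^n$ solve \eqref{eq:NS} with viscosity $\nu_n$ and datum $u^n_0$. Then, for every $\tau\in(0,\infty)$,
\[
  \lim_{n\to\infty}\sup_{t\in[0,\tau]}\|u^n_t-u_t\|_{L^2}=0,\qquad
  \lim_{n\to\infty}\nu_n\int_0^\tau\|\nabla u^n_t\|_{L^2}^2\dd t=0.
\]
\end{itemize}
\end{theorem}

The proof in~\cite{Gal26} reaches these claims through a chain of solution concepts. Uniqueness is proved first for Lions' dissipative solutions, and is transferred to measure-valued solutions by a result of Brenier, De~Lellis and Sz\'ekelyhidi~\cite{BDLS11}. For c), a subsequence is extracted which converges both as a generalized Young measure and in $C_w([0,\tau];L^2_\sigma)$. Its limit is shown to be an admissible solution and is identified by b), and a further lemma turns weak convergence into uniform strong convergence. The set $\cG$ is built from an explicit exponential bound on the gradient of smooth solutions.

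We need none of these steps. The point is to apply Baire's argument to an estimate in which the equation is perturbed along with the datum. Smooth Euler solutions, barycenters of measure-valued solutions and Navier--Stokes solutions all satisfy one inequality, with an error $\varepsilon$ which is zero in the first two cases and proportional to the viscosity in the third. If $u$ satisfies this inequality with datum $a$, and $v$ is the smooth solution with datum $b$, then on bounded time intervals
\begin{equation}\label{eq:intro_estimate}
  \|u_t-v_t\|_{L^2}^2+\big(\|a\|_{L^2}^2-\|u_t\|_{L^2}^2\big)\leq K\big(\|a-b\|_{L^2}^2+\varepsilon\big),
\end{equation}
where $K$ depends only on $b$ and the interval. The left-hand side is affine in $u_t$, so it can be estimated by testing the inequality against $v$. It follows from \eqref{eq:intro_estimate} that, for generic $u_0$, \emph{every} sequence of such fields with $a\to u_0$ and $\varepsilon\to0$ converges uniformly in $L^2$ to one and the same limit. Parts a), b) and c) correspond to three choices of the sequence: smooth solutions, a constant sequence, and viscous solutions.

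Besides Gr\"onwall's lemma and Baire's theorem, the proof uses only two classical results, also used in~\cite{Gal26}: global existence of smooth Euler solutions, and Leray's theorem, which gives a meaning to c).

A fourth choice of the sequence recovers \cite[Cor.~1.4]{Gal26}. On $\T^2$, let $\Pi_n$ be the $L^2$-orthogonal projection onto the divergence free fields with frequencies $0<|\xi|\leq n$.

\begin{corollary}\label{cor:galerkin}
Let $D=\T^2$, let $u_0\in\cG$, and suppose that $u^n_0=\Pi_nu^n_0\to u_0$ in $L^2_\sigma$. Then the solutions of the Galerkin systems $\partial_tu^n+\Pi_n[(u^n\cdot\nabla)u^n]=0$, $u^n|_{t=0}=u^n_0$, converge to $u$ in $C([0,\tau];L^2_\sigma)$ for every $\tau\in(0,\infty)$.
\end{corollary}

The separate results of~\cite{Gal26} on Lagrangian flows and passive scalars are not revisited here.

\subsection{Relations with the existing literature}
The tools used below are not new. Our contribution is to arrange them so that a single estimate proves the whole theorem.

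\smallskip
\textit{Generic well-posedness.}
The construction of $\cG$ from small balls around smooth data, and of $u$ as the limit of a Cauchy sequence of smooth solutions, is taken from~\cite{Gal26}. That work follows Lions' argument for ODEs~\cite{Lio98}, a subject going back to Orlicz~\cite{Orl32}. The mechanism is that of Kuratowski's extension of a continuous map to a $G_\delta$ set \cite[Thm.~3.8]{Kec95}. Galeati's argument has since been adapted to the critical dissipative SQG equation in~\cite{SQG26}.

\smallskip
\textit{Relative energy.}
Estimate \eqref{eq:intro_estimate} is an instance of the relative energy method of Dafermos and DiPerna. For the Euler equations, see \cite[Sec.~4.4]{Lio96}, the survey~\cite{Wie17}, and especially~\cite{BDLS11}, which treats measure-valued solutions and the inviscid limit when the datum itself has a regular solution. We prove the version we need in full.

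\smallskip
\textit{Relaxed formulations.}
Bounding the error in the weak formulation by the energy defect, weighted by the gradient of the test field, is the idea behind the energy-variational solutions of Lasarzik and Eiter~\cite{Las21,EL22}; see~\cite{ELW26} for their relation to measure-valued solutions. For $\varepsilon=0$, Definition~\ref{def:eps} is a version of that notion with the auxiliary energy frozen at its initial value. The term containing $\varepsilon$ is a consistency error in the sense of numerical analysis. Convergence of stable and consistent approximations to a \emph{strong} Euler solution, with relative energy error bounds, is studied for instance in~\cite{LS26}.

\subsection{Notations and conventions}
\begin{itemize}
\item From now on $\|\cdot\|$ is the norm of $L^2(D)$, and $\langle f,g\rangle=\int_Df\cdot g\dd x$. For a probability measure $\mu$ on $\R^2$ we write $\langle\mu,f(z)\rangle=\int f\dd\mu$.
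\item $H^s_\sigma=H^s\cap L^2_\sigma$, with norm $\|f\|_{H^s}=\|(1-\Delta)^{s/2}f\|$. Recall that $H^3$ embeds in $W^{1,\infty}$.
\item Matrices carry the Frobenius product $A:B$ and its norm, so that $|A:z\otimes z|\leq|A||z|^2$.
\item $C_w([0,\tau];L^2_\sigma)$ is the space of weakly continuous paths in $L^2_\sigma$.
\item A \emph{test field} on $[0,\tau]$ is a divergence free $\phi\in C^\infty_c([0,\tau)\times D;\R^2)$.
\end{itemize}

\subsection{Structure of the paper}
Section~\ref{sec:known} states the two classical results and recalls the notions of solution. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Corollary~\ref{cor:galerkin} in Section~\ref{sec:further}. Appendix~\ref{app:density} contains a routine density lemma.

\section{Classical results and notions of solution}\label{sec:known}

Given a datum $a\in L^2_\sigma$ and a path $u\in C_w([0,\tau];L^2_\sigma)$, define the \emph{energy defect} and the \emph{residual} by
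\[
  d_t:=\|a\|^2-\|u_t\|^2,\qquad
  \cR(\phi):=\langle a,\phi_0\rangle+\int_0^\tau\langle u_t,\partial_t\phi_t+(u_t\cdot\nabla)\phi_t\rangle\dd t.
\]
The path $u$ is a \emph{weak solution} of \eqref{eq:euler} on $[0,\tau]$ with datum $a$ if $\cR(\phi)=0$ for all test fields $\phi$.

\subsection{Smooth and viscous solutions}
For the first statement see \cite[Chap.~3]{MB02} and \cite[Chap.~17]{Tay11}; for the second, \cite[Thm.~3.1]{Lio96}.

\begin{proposition}[Smooth Euler solutions]\label{prop:smooth}
For every $b\in H^4_\sigma$, problem \eqref{eq:euler} with datum $b$ has a unique solution $v\in C([0,\infty);H^4_\sigma)\cap C^1([0,\infty);H^3_\sigma)$. It satisfies $\|v_t\|=\|b\|$ and
\begin{equation}\label{eq:smooth}
  \langle f,\partial_tv_t+(v_t\cdot\nabla)v_t\rangle=0\qquad\text{for all }f\in L^2_\sigma,\ t\geq0.
\end{equation}
\end{proposition}

\begin{proposition}[Leray solutions]\label{prop:leray}
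For every $\nu>0$ and $a\in L^2_\sigma$, problem \eqref{eq:NS} with datum $a$ has a unique weak solution $u\in C([0,\infty);L^2_\sigma)$ with $\nabla u\in L^2([0,\infty)\times D)$. For all $t$, $\tau$ and all test fields $\phi$ on $[0,\tau]$, it satisfies
\begin{equation}\label{eq:leray}
  d_t=2\nu\int_0^t\|\nabla u_s\|^2\dd s,\qquad \cR(\phi)=-\nu\int_0^\tau\langle u_s,\Delta\phi_s\rangle\dd s.
\end{equation}
\end{proposition}

\subsection{Measure-valued solutions}
These were introduced by DiPerna and Majda~\cite{DM87}. We use the admissible class of~\cite{BDLS11}, in the form given in \cite[Def.~3.4]{Gal26}. Nothing beyond the definition will be needed.

\begin{definition}\label{def:mv}
Let $Q=[0,\tau]\times D$. Consider a measurable family $(\mu_{t,x})_{(t,x)\in Q}$ of probability measures on $\R^2$ with $\int_Q\langle\mu,|z|^2\rangle\dd t\dd x<\infty$, a finite measure $\lambda\geq0$ on $Q$, and a family $(\mu^\infty_{t,x})$ of probability measures on the unit circle, $\lambda$-measurable and defined $\lambda$-a.e. The triple $(\mu,\lambda,\mu^\infty)$ is an \emph{admissible measure-valued solution} on $[0,\tau]$ with datum $a\in L^2_\sigma$ if:
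\begin{itemize}
\item[i)] the barycenter $\bar\mu_t(x):=\langle\mu_{t,x},z\rangle$ belongs to $C_w([0,\tau];L^2_\sigma)$;
\item[ii)] for every test field $\phi$,
\[
  \langle a,\phi_0\rangle+\int_Q\big(\partial_t\phi\cdot\bar\mu+\nabla\phi:\langle\mu,z\otimes z\rangle\big)\dd t\dd x+\int_Q\nabla\phi:\langle\mu^\infty,z\otimes z\rangle\dd\lambda=0;
\]
\item[iii)] for every $\chi\in C([0,\tau])$ and $\psi\in C_c(D)$,
\[
  \int_Q\chi(t)\psi(x)\langle\mu,|z|^2\rangle\dd t\dd x+\int_Q\chi(t)\psi(x)\dd\lambda\leq\|\chi\|_{L^1}\|\psi\|_{L^\infty}\|a\|^2.
\]
\end{itemize}
\end{definition}

A weak solution $u$ with $\|u_t\|\leq\|a\|$ \emph{induces} such a triple, namely $\mu_{t,x}=\delta_{u_t(x)}$ and $\lambda=0$.

\section{Proof of the main result}\label{sec:proof}

\subsection{Approximate solutions and their stability}

\begin{definition}\label{def:eps}
Let $\varepsilon\geq0$. A path $u\in C_w([0,\tau];L^2_\sigma)$ is an \emph{$\varepsilon$-solution} on $[0,\tau]$ with datum $a\in L^2_\sigma$ if $d_t\geq0$ for all $t\in[0,\tau]$ and, for every test field $\phi$,
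\begin{equation}\label{eq:eps}
  |\cR(\phi)|\leq\int_0^\tau\big(\|\nabla\phi_t\|_{L^\infty}\,d_t+\varepsilon\|\phi_t\|_{H^3}\big)\dd t.
\end{equation}
\end{definition}

The solutions of Proposition~\ref{prop:smooth} are $0$-solutions, since for them $d$ and $\cR$ vanish. By \eqref{eq:leray}, a Leray solution is an $\varepsilon$-solution with $\varepsilon=\nu\|a\|$. The third example is the following.

\begin{lemma}\label{lem:mv}
The barycenter $u=\bar\mu$ of an admissible measure-valued solution with datum $a$ is a $0$-solution with datum $a$. If its energy defect vanishes identically, then $\mu=\delta_u$ a.e.\ and $\lambda=0$.
\end{lemma}

\begin{proof}
Consider the nonnegative measure $m:=\langle\mu,|z-u|^2\rangle\dd t\dd x+\lambda$ on $Q$. Insert the identity $\langle\mu,|z|^2\rangle=|u|^2+\langle\mu,|z-u|^2\rangle$ in iii) and let $0\leq\psi\uparrow1$. This gives
\begin{equation}\label{eq:m}
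  \int_Q\chi(t)\dd m\leq\int_0^\tau\chi(t)\,d_t\dd t\qquad\text{for all continuous }\chi\geq0.
\end{equation}
Hence $d_t\geq0$ for a.e.\ $t$, and then for all $t$, because $u$ is weakly continuous and the norm is weakly lower semicontinuous. Next, since $\langle\mu,z\otimes z\rangle=u\otimes u+\langle\mu,(z-u)\otimes(z-u)\rangle$, condition ii) reads
\[
  -\cR(\phi)=\int_Q\nabla\phi:\langle\mu,(z-u)\otimes(z-u)\rangle\dd t\dd x+\int_Q\nabla\phi:\langle\mu^\infty,z\otimes z\rangle\dd\lambda.
\]
Thus $|\cR(\phi)|\leq\int_Q|\nabla\phi|\dd m$, and \eqref{eq:m} with $\chi(t)=\|\nabla\phi_t\|_{L^\infty}$ yields \eqref{eq:eps} with $\varepsilon=0$. Finally, if $d\equiv0$, then \eqref{eq:m} with $\chi\equiv1$ gives $m=0$, which is the last claim.
\end{proof}

\begin{lemma}[Stability]\label{lem:stability}
Let $b\in H^4_\sigma$ and $T>0$, and let $v$ be the smooth solution with datum $b$. There is a constant $K(b,T)\geq1$ such that, for all $\tau\leq T$, $\varepsilon\geq0$ and $a\in L^2_\sigma$, every $\varepsilon$-solution $u$ on $[0,\tau]$ with datum $a$ satisfies
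\[
  \|u_t-v_t\|^2+d_t\leq K(b,T)\big(\|a-b\|^2+\varepsilon\big)\qquad\text{for all }t\in[0,\tau].
\]
\end{lemma}

\begin{proof}
Let $M$ bound $\|\nabla v_t\|_{L^\infty}$ and $\|v_t\|_{H^3}$ on $[0,T]$. Set $w=u-v$ and $F_t=\|w_t\|^2+d_t$. The terms $\|u_t\|^2$ cancel in $F_t$, and $\|v_t\|=\|b\|$, so
\begin{equation}\label{eq:F}
  F_t=\|a-b\|^2+2\big(\langle a,b\rangle-\langle u_t,v_t\rangle\big).
\end{equation}
In particular $F$ is continuous. By \eqref{eq:smooth}, and because $\langle v,(w\cdot\nabla)v\rangle=\frac12\langle w,\nabla|v|^2\rangle=0$, at each time we have
\begin{equation}\label{eq:algebra}
  \langle u,\partial_tv+(u\cdot\nabla)v\rangle=\langle u,(w\cdot\nabla)v\rangle=\langle w,(w\cdot\nabla)v\rangle\geq-M\|w\|^2.
\end{equation}

Both sides of \eqref{eq:eps} are continuous in $\phi$ for the norm of $C^1([0,\tau];H^3)$. By density (Lemma~\ref{lem:density}) we may therefore take $\phi=\chi v$, with $0\leq\chi\in C^1_c([0,\tau))$. Together with \eqref{eq:algebra}, this gives
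\[
  \chi(0)\langle a,b\rangle+\int_0^\tau\chi'(s)\langle u_s,v_s\rangle\dd s
  \leq\cR(\chi v)+M\int_0^\tau\chi(s)\|w_s\|^2\dd s
  \leq M\int_0^\tau\chi(s)(F_s+\varepsilon)\dd s.
\]
Fix $t<\tau$, choose $\chi$ nonincreasing, equal to $1$ on $[0,t]$ and to $0$ after $t+h$, and let $h\to0^+$. Since $s\mapsto\langle u_s,v_s\rangle$ is continuous, the left-hand side tends to $\langle a,b\rangle-\langle u_t,v_t\rangle$. By \eqref{eq:F} we obtain
\[
  F_t+\varepsilon\leq\|a-b\|^2+\varepsilon+2M\int_0^t(F_s+\varepsilon)\dd s,
\]
and by continuity this also holds for $t=\tau$. Gr\"onwall's lemma gives the claim with $K(b,T)=e^{2MT}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Define
\[
  \cG:=\bigcap_{k=1}^\infty\cG_k,\qquad
  \cG_k:=\bigcup_{b\in H^4_\sigma}\big\{a\in L^2_\sigma:\ K(b,k)\,\|a-b\|^2<k^{-2}\big\}.
\]
Each $\cG_k$ is a union of open balls and contains $H^4_\sigma$, so it is open and dense. Thus $\cG$ is residual, and dense by Baire's theorem.

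Fix $u_0\in\cG$. For each $k$ pick $b^k\in H^4_\sigma$ with $K(b^k,k)\|u_0-b^k\|^2<k^{-2}$, and let $v^k$ be the smooth solution with datum $b^k$. Note that $b^k\to u_0$, because $K\geq1$. Call $(u^n)_n$ an \emph{approximating sequence} on $[0,\tau]$ if $u^n$ is an $\varepsilon_n$-solution on $[0,\tau]$ with datum $a^n$, where $\varepsilon_n\to0$ and $a^n\to u_0$ in $L^2_\sigma$. For any such sequence and any integer $k\geq\tau$, Lemma~\ref{lem:stability} gives
\begin{equation}\label{eq:key}
  \limsup_{n\to\infty}\sup_{t\in[0,\tau]}\|u^n_t-v^k_t\|\leq K(b^k,k)^{1/2}\,\|u_0-b^k\|<\frac1k.
\end{equation}

\smallskip
\textit{Step 1: Existence.}
The sequence $(v^n)_n$ is itself approximating on every $[0,\tau]$. By \eqref{eq:key}, for each $k\geq\tau$ all but finitely many of its terms lie within $1/k$ of $v^k$ in $C([0,\tau];L^2_\sigma)$, so it is a Cauchy sequence in that space. As $\tau$ is arbitrary, it converges locally uniformly in time to some $u\in C([0,\infty);L^2_\sigma)$. The weak formulation and the identity $\|v^n_t\|=\|b^n\|$ pass to this strong limit, which proves a).

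\smallskip
\textit{Step 2: Every approximating sequence converges to $u$.}
By \eqref{eq:key}, for every $k\geq\tau$,
\[
  \limsup_{n\to\infty}\sup_{t\in[0,\tau]}\|u^n_t-u_t\|\leq\frac1k+\sup_{t\in[0,\tau]}\|v^k_t-u_t\|,
\]
and the right-hand side tends to $0$ as $k\to\infty$.

\smallskip
\textit{Step 3: Uniqueness.}
Let $(\mu,\lambda,\mu^\infty)$ be an admissible measure-valued solution on $[0,\tau]$ with datum $u_0$. By Lemma~\ref{lem:mv}, the constant sequence $u^n=\bar\mu$ is approximating, so $\bar\mu=u$ by Step~2. Its energy defect then vanishes by a), and Lemma~\ref{lem:mv} gives $\mu=\delta_u$ a.e.\ and $\lambda=0$. This proves b).

\smallskip
\textit{Step 4: Inviscid limit.}
The Leray solutions in c) form an approximating sequence, with $\varepsilon_n=\nu_n\|u^n_0\|$. By Step~2 they converge to $u$ in $C([0,\tau];L^2_\sigma)$, and then \eqref{eq:leray} and a) give
\[
  2\nu_n\int_0^\tau\|\nabla u^n_t\|^2\dd t=\|u^n_0\|^2-\|u^n_\tau\|^2\longrightarrow\|u_0\|^2-\|u_\tau\|^2=0.
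\]
This proves c). \qed

\section{Further consequences}\label{sec:further}

Step~2 applies to any approximation satisfying Definition~\ref{def:eps}. For example, the solutions in a) are $0$-solutions, so the map $u_0\mapsto u$ is continuous from $\cG$ to $C([0,\tau];L^2_\sigma)$. Galerkin approximations are another example.

\begin{proof}[Proof of Corollary~\ref{cor:galerkin}]
The Galerkin system is a finite dimensional ODE which conserves $\|u^n_t\|$, so its solution is global and has zero energy defect. Integrating by parts, its residual is
\[
  \cR(\phi)=\int_0^\tau\big\langle u^n_t,(u^n_t\cdot\nabla)(\phi_t-\Pi_n\phi_t)\big\rangle\dd t.
\]
By the Cauchy--Schwarz inequality,
\[
  \|\nabla(\phi_t-\Pi_n\phi_t)\|_{L^\infty}\leq C\sum_{|\xi|>n}|\xi|\,|\hat\phi_t(\xi)|\leq\frac{C'}{n}\|\phi_t\|_{H^3}.
\]
Hence $u^n$ is an $\varepsilon_n$-solution with $\varepsilon_n=C'\|u^n_0\|^2/n\to0$, and Step~2 applies.
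\end{proof}

\appendix

\section{Density of test fields}\label{app:density}

\begin{lemma}\label{lem:density}
Every $\phi\in C^1([0,\tau];H^3_\sigma)$ which vanishes near $t=\tau$ is a limit of test fields in the norm of $C^1([0,\tau];H^3)$.
\end{lemma}

\begin{proof}
First, $V:=C^\infty_c(D;\R^2)\cap H^3_\sigma$ is dense in $H^3_\sigma$. On $\T^2$, truncate the Fourier series. On $\R^2$, it suffices to approximate a field $f\in H^3_\sigma$ whose Fourier transform vanishes near the origin. Such a field equals $\nabla^\perp\psi$, where $\nabla^\perp=(-\partial_2,\partial_1)$ and $\psi=\Delta^{-1}\nabla^\perp\cdot f\in H^4$, and $\psi$ is a limit in $H^4$ of functions in $C^\infty_c$.

Now $\partial_t\phi$ is a continuous path in $H^3_\sigma$ vanishing near $\tau$. Given $\delta>0$, a fine partition of unity in time yields a finite sum $g_t=\sum_j\chi_j(t)f_j$, with $\chi_j\in C^\infty_c([0,\tau))$ and $f_j\in V$, such that $\sup_t\|g_t-\partial_t\phi_t\|_{H^3}\leq\delta$. Then $t\mapsto-\int_t^\tau g_s\dd s$ is a test field within $(1+\tau)\delta$ of $\phi$ in $C^1([0,\tau];H^3)$.
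\end{proof}

\end{document}
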